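# Rigorous bounds on interstitial ³He in solid ⁴He: large systems and finite concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of one ³He atom injected into a small ⁴He crystal indicate that the impurity takes a lattice site and leaves a ⁴He atom in the interstitial space. We prove this effect for large systems, starting from the continuum Hamiltonian, in two and three dimensions and at any temperature T > 0. We also extend it to a finite concentration x of impurities with their true Fermi statistics. The fraction of injected ³He atoms that remain interstitial is O(1/ln(1/x)), uniformly in the volume. For one impurity among N atoms with the Aziz interaction, the probability of remaining interstitial is at most $C_\theta N^{-\theta}$ for every θ < 1. The probability that its entire world line is interstitial is at most a constant times 1/N, and we give the constant explicitly. Finally, an interstitial impurity cannot change the exponential decay rate of the one-body density matrix (OBDM) of the host.

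## I. Introduction

The torsional oscillator anomaly of solid ⁴He [1] drew attention to the role of ³He impurities. The anomaly is now attributed to elastic effects [2], in which the binding of ³He to defects is central. Simulations show that the perfect crystal has an exponentially decaying OBDM [3], and that vacancies and interstitials have large activation energies [4].

Manousakis [5] proposed, on the basis of a lattice model, that an injected ³He atom acts as a donor of ⁴He interstitials. Wierschem and Manousakis [6] observed this by path integral Monte Carlo (PIMC) for one impurity, in cells of 56 and 180 sites. They also found an enhanced OBDM at long distances. They expected the donor effect to survive in larger cells and on corrugated substrates, and left open whether it survives at a finite density of impurities. Other PIMC studies have treated ³He at a screw dislocation [7], at the crystal–superfluid interface and at free surfaces [8]. We know of no earlier bound on the effect that controls the thermodynamic limit.

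In the present paper we obtain such bounds. With β = 1/T, and with f the excess free energy of mixing per impurity, we prove the following.

(a) If a concentration x of fermionic ³He is injected, the fraction that remains interstitial is at most (βf + ln 2)/ln(1/x). For small x, f is bounded by an explicit expression in the kinetic energy and pair distribution function of pure ⁴He.

(b) The world line of one injected impurity is interstitial for at least a fraction t of imaginary time with probability at most $2e^{\beta f}N^{-t}$.

(c) For the Aziz potential [9] used in Ref. [6], that impurity is interstitial at a given instant with probability at most $C_\theta N^{-\theta}$, for every θ < 1.

(d) For the same potential, the impurity leaves the decay length of the OBDM unchanged.

Results (a) and (b) hold for any interaction that does not distinguish the isotopes, and so include substrates. The mechanism is entropic. The ³He label can be placed on any of N atoms, few of which are interstitial, and moving it changes the free energy by a bounded amount. Relabeling of isotopes is a familiar sampling device [7,10]; here we use it to derive inequalities.

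Section II defines the model. Section III bounds the distribution of the impurities in terms of f, and Sec. IV bounds f. Section V proves (c) and (d). The scope and limitations of the results are discussed in Sec. VI.

## II. Details of the model

We place N atoms in a periodic cell Λ of dimension d = 2 or 3, at density ϱ. Atoms 1,…,n are spin-½ fermions of mass m₃, the others are bosons of mass m₄, and x = n/N. With $\lambda_a=\hbar^2/2m_a$ and $X=(\mathbf r_1,\dots,\mathbf r_N)$,

$$H_n=-\lambda_3\sum_{i\le n}\nabla_i^2-\lambda_4\sum_{i>n}\nabla_i^2+\mathcal V(X). \tag{1}$$

The potential 𝒱 is bounded and symmetric under all permutations of the atoms. Sections II–IV use nothing else about it, and they remain valid with hard walls on a permutation-symmetric set. We write

$$\delta=\lambda_3/\lambda_4-1\simeq0.327,\qquad \delta'=1-\lambda_4/\lambda_3\simeq0.246 .$$

Let $Z_n=e^{-\beta F_n}$ be the partition function. Averages in the Gibbs state of N atoms of ⁴He are denoted $\langle\cdot\rangle_0$. The excess free energy per impurity is defined by

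$$Z_n=2^n\binom Nn Z_0\,e^{-\beta nf}. \tag{2}$$

A *descriptor* is a measurable quantity $\xi_i(X)$ attached to atom i and computed from the positions without knowledge of the isotopes. Thus permuting the atoms permutes the $\xi_i$. Examples are the Voronoi volume of an atom and the arrangement of its neighbors.

An *interstitial rule* is a descriptor with values 0 and 1, where 1 means interstitial. Our results hold for every such rule. For definiteness, take a lattice with $N_s<N$ sites, and assign a distinct atom to each site. Choose the assignment and a translation of the lattice to minimize the sum of squared displacements, and call the leftover atoms interstitial. This *assignment rule* selects exactly $N-N_s$ atoms for almost every X. Injecting n impurities into a perfect crystal corresponds to $N_s=N-n$.

We need one comparison with the pure system. Let H′ be Eq. (1) with λ₃ replaced by λ₄, acting on the same Hilbert space. For any bounded A(X) ≥ 0 that is symmetric within each species,

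$$\operatorname{Tr}\big(Ae^{-\beta H'}\big)\le 2^n\binom Nn Z_0\langle A\rangle_0=Z_ne^{\beta nf}\langle A\rangle_0 . \tag{3}$$

To see this, write the trace as $1/[n!(N-n)!]$ times a sum over the permutations that preserve the species. Each term contains a nonnegative heat kernel, multiplied by a sign and a spin factor whose product is at most $2^n$. Replacing this product by $2^n$ and extending the sum to all N! permutations gives Eq. (3).

## III. Distribution of the impurities

### A. Any number of impurities

For a state γ of finite energy, let $F[\gamma]=\operatorname{Tr}\gamma H_n-TS(\gamma)$, and let K₃ be the kinetic energy per ³He atom. Let μ₃ be the distribution of a descriptor for a ³He atom, and μ its distribution for an atom picked at random from all N. Their relative entropy is $D=\int d\mu_3\ln(d\mu_3/d\mu)$.

**Theorem 1.** *For every descriptor and every such state,*

$$F[\gamma]-F_n\ \ge\ n\,(TD+\delta'K_3-f). \tag{4}$$

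*In equilibrium, therefore, $D\le\beta(f-\delta'K_3)$. If on average a fraction ε of all atoms and a fraction Q of the ³He atoms are interstitial, with 0 < ε < 1, then*

$$Q\le\frac{\beta(f-\delta'K_3)+\ln2}{\ln(1/\varepsilon)} . \tag{5}$$

*Proof.* For a bounded real function h, set

$$B(X)=\sum_{i\le n}h(\xi_i)-n\ln\Big[\frac1N\sum_{j=1}^Ne^{h(\xi_j)}\Big].$$

By Maclaurin's inequality, the product of n out of N positive numbers, averaged over all choices, is at most the nth power of their mean. The pure system is symmetric under relabeling, so $\langle e^B\rangle_0\le1$.

The Gibbs variational principle, the Golden–Thompson inequality [11] and Eq. (3) now give

$$-\beta\big(F[\gamma]-n\delta'K_3\big)+\langle B\rangle_\gamma\le\ln\operatorname{Tr}e^{-\beta H'+B}\le\ln\operatorname{Tr}\big(e^Be^{-\beta H'}\big)\le-\beta F_n+\beta nf .$$

By Jensen's inequality,

$$\langle B\rangle_\gamma\ge n\Big[\int h\,d\mu_3-\ln\int e^h d\mu\Big].$$

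The supremum of the bracket over h is D, which proves Eq. (4). For an interstitial rule,

$$D=D(Q\|\varepsilon)\equiv Q\ln\frac Q\varepsilon+(1-Q)\ln\frac{1-Q}{1-\varepsilon}\ge Q\ln\frac1\varepsilon-\ln2,$$

and Eq. (5) follows. ∎

For n injected impurities, the assignment rule has ε = x exactly. The mean number of ⁴He interstitials is then n(1 − Q). Hence, as long as f stays bounded, the number of ⁴He atoms promoted per impurity tends to one as x → 0, even when the thermodynamic limit is taken first.

Equation (4) also constrains states out of equilibrium. Keeping all the impurities interstitial costs a free energy of at least $n[T\ln(1/x)-f]$.

### B. The world line of a single impurity

For n = 1 the path integral is a probability measure. Let

$$\varphi=\frac1\beta\int_0^\beta\xi_1(X(\tau))\,d\tau$$

be the fraction of imaginary time during which the impurity is interstitial. Put $\varepsilon_0=\langle\xi_1\rangle_0$, which equals 1/N for the assignment rule with one extra atom.

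**Theorem 2.** *For ε₀ ≤ t ≤ 1,*

$$P(\varphi\ge t)\le e^{\beta f-D(t\|\varepsilon_0)}\le2e^{\beta f}\varepsilon_0^{\,t}. \tag{6}$$

*In particular, $P(\varphi=1)\le e^{\beta f}\varepsilon_0$.*

*Proof.* Since H₁ ≥ H′, the Feynman–Kac formula, the Golden–Thompson inequality and Eq. (3) give

$$\langle e^{h\varphi}\rangle=\frac{\operatorname{Tr}e^{-\beta H_1+h\xi_1}}{Z_1}\le\frac{\operatorname{Tr}\big(e^{h\xi_1}e^{-\beta H'}\big)}{Z_1}\le e^{\beta f}(1-\varepsilon_0+\varepsilon_0e^h).$$

Multiply by $e^{-ht}$ and take the infimum over h ≥ 0. ∎

For general 𝒱, the case t = 1 is optimal up to a numerical factor. Confine the atoms to N disjoint boxes, one atom per box. Let N − 1 boxes be narrow and identical, and call the atom in the remaining wide box interstitial.

Let ζ and ζ′ be the ratios of the one-atom partition functions for masses m₃ and m₄, without spin, in a narrow box and in the wide box. Then

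$$e^{-\beta f}=(1-1/N)\zeta+\zeta'/N,\qquad P(\varphi=1)=\zeta'e^{\beta f}/N .$$

As the wide box grows, $\zeta'\to(m_3/m_4)^{d/2}$, which is 0.65 in three dimensions.

## IV. Energetics of mixing

Theorem 1 implies f ≥ 0. We now need an upper bound that does not grow with N.

At T = 0 one obtains the cost δK of a single substitution by using the boson ground state as a trial function [12], where K is the kinetic energy per atom of pure ⁴He. Fermi statistics is traditionally imposed by multiplying that function by a determinant [13]. At T > 0 the trial state must also retain the mixing entropy $\ln\binom Nn$, up to O(n). We arrange this by entangling the isotope labels with an auxiliary system.

Choose a real, smooth, normalized function u on Λ, and define

$$u_j=u(\cdot-\mathbf r_j),\qquad G_{jk}=\langle u_j,u_k\rangle=G(\mathbf r_j-\mathbf r_k),\qquad\kappa=\int|\nabla u|^2 .$$

Let $w(X)=N^{-1}\operatorname{Tr}G^2$. In terms of the pair distribution function g of the pure system,

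$$\bar w\equiv\langle w\rangle_0=1+\varrho\int g(\mathbf r)G(\mathbf r)^2d\mathbf r .$$

**Theorem 3.** *For one impurity,*

$$f\le f_1\equiv\delta K+\lambda_3\kappa+T\ln\bar w. \tag{7}$$

*For any number of fermionic impurities with $x\le\min\{1/400,\,1/(4\bar w^2)\}$,*

$$f\le f_1+T\ln2+Cx^{1/8}, \tag{8}$$

*where C depends only on upper bounds for T, K, κ and $\bar w$.*

*Proof.* By approximation at fixed N, we may take u to be a trigonometric polynomial. The auxiliary space below is then finite dimensional. We prove Eq. (8) first.

*Step 1: removing clumped configurations.* Let $\Gamma=\sum_j|u_j\rangle\langle u_j|$, which has the same nonzero eigenvalues as G. Since $\nabla_j(Nw)=4\langle\nabla_ju_j,\Gamma u_j\rangle$,

$$\sum_j|\nabla_j\ln w|^2\le\frac{16\kappa\operatorname{Tr}\Gamma^3}{(Nw)^2}\le\frac{16\kappa}{\sqrt{Nw}} .$$

Put $R=x^{-1/2}$, $\vartheta=\min\{\pi/2,[\ln(w/R)]_+\}$ and χ = cos ϑ. Then $\lambda_4\sum_j|\nabla_j\vartheta|^2\le\eta\equiv16\lambda_4\kappa x^{3/4}$.

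From the pure Gibbs state γ₀ form $\gamma_1=\chi\gamma_0\chi/p$. By Markov's inequality, $p=\langle\chi^2\rangle_0\ge1-\bar w\sqrt x\ge1/2$. Form γ₂ in the same way with sin ϑ.

The map $\gamma_0\mapsto p\gamma_1+(1-p)\gamma_2$ is unital, so it does not lower the entropy. It raises the energy by at most η. Hence

$$pF[\gamma_1]+(1-p)F[\gamma_2]\le F_0+\eta+Th_2(p),$$

where h₂ is the binary entropy. Since F[γ₂] ≥ F₀,

$$F[\gamma_1]\le F_0+\frac{\eta+Th_2(p)}p. \tag{9}$$

The kinetic energy per atom of γ₁ is at most $K'=(K+\eta)/p$. Its mean value of w is at most $\bar w$, because χ² decreases with w. On its support, w ≤ 5R.

*Step 2: the trial state.* For a set $J=\{j_1<\dots<j_n\}$ of atoms, let $u_J=u_{j_1}\wedge\dots\wedge u_{j_n}$, so that $\|u_J\|^2=\det G_J$. The sum $e_k=\sum_{|J|=k}\det G_J$ is the kth elementary symmetric polynomial in the eigenvalues of G.

These eigenvalues are nonnegative and sum to N. On the support of χ, any n of them sum to at most $\sqrt{nNw}\le Ny$, where $y=\sqrt5\,x^{1/4}\le1/2$. Therefore

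$$ke_k\ge N(1-y)e_{k-1}\quad(k\le n),\qquad e_n\ge\binom Nn(1-y)^n. \tag{10}$$

For a symmetric wave function ψ supported there, consider the map

$$\psi(X)\longmapsto\binom Nn^{1/2}e_n^{-1/2}\,\psi(X)\;u_1\wedge\dots\wedge u_n .$$

This is an isometry. Its image is antisymmetric in the first n atoms and symmetric in the others. Our trial state is obtained by applying it to γ₁, tracing out the auxiliary space that contains $u_1\wedge\dots\wedge u_n$, and taking all spins up.

Equivalently, order the N positions by their first coordinate and record separately the set J of ³He atoms. The isometry then reads $\psi(X)\mapsto\psi(X)\Phi(X)$, with the real unit vector

$$\Phi(X)=e_n^{-1/2}\sum_J|J\rangle\otimes u_J .$$

*Step 3: entropy.* Call the positions 𝖠, the labels 𝖡 and the auxiliary system 𝖢. The entropy of the trial state minus that of γ₁ is $S(\mathsf{AB})-S(\mathsf{ABC})=-S(\mathsf C|\mathsf{AB})$.

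By strong subadditivity [14], measuring the positions cannot decrease the conditional entropy $S(\mathsf C|\mathsf{AB})$. We apply this to finer and finer partitions of configuration space. Given X, the state of 𝖡𝖢 is pure, and the labels have the density matrix $\omega_{JJ'}=\langle u_{J'},u_J\rangle/e_n$. So the entropy gain is at least the average of S(ω) in γ₁. This is an instance of the entropy gain bound for quantum channels [15].

Maclaurin's inequality for the eigenvalues of G² and Eq. (10) give

$$\operatorname{Tr}\omega^2=\frac{e_n(G^2)}{e_n^2}\le\binom Nn^{-1}\frac{w^n}{(1-y)^{2n}} .$$

Using $S(\omega)\ge-\ln\operatorname{Tr}\omega^2$ and Jensen's inequality, we obtain

$$\Delta S\ge\ln\binom Nn-n\ln\bar w+2n\ln(1-y). \tag{11}$$

*Step 4: energy.* The potential energy is unchanged. Let $P_j$ project on the sets J that contain j, and put $p_j=\|P_j\Phi\|^2$. Since $\langle\Phi,\nabla_j\Phi\rangle=0$, the kinetic energy of ψ increases by

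$$\lambda_4\sum_j\int\Big\{|\psi|^2\|\nabla_j\Phi\|^2+\delta\Big[|\psi|^2\|P_j\nabla_j\Phi\|^2+p_j|\nabla_j\psi|^2+\operatorname{Re}(\bar\psi\nabla_j\psi)\cdot\nabla_jp_j\Big]\Big\}. \tag{12}$$

Differentiating the normalization of Φ only removes the component of the derivative along Φ. Thus $\|\nabla_j\Phi\|^2\le\kappa e_{n-1}/e_n$. Also $p_j\le e_{n-1}/e_n$.

For the last term of Eq. (12), write $p_j=a_j/e_n$ with

$$a_j=\sum_{|I|=n-1,\ j\notin I}\det G_I\,\big(1-\|\Pi_Iu_j\|^2\big),$$

where $\Pi_I$ projects on the span of the $u_i$ with i ∈ I. Because $e_n-a_j$ does not depend on $\mathbf r_j$, we have $|\nabla_jp_j|\le|\nabla_ja_j|/e_n$. The Cauchy–Schwarz inequality, the identity $\sum_ja_j=ne_n$ and Eq. (10) give

$$\sum_j|\nabla_ja_j|^2\le4\kappa e_{n-1}\sum_j\sum_{I\not\ni j}\det G_I\|\Pi_Iu_j\|^2\le4\kappa e_{n-1}(Ne_{n-1}-ne_n)\le4\kappa Ny\,e_{n-1}^2 .$$

We insert $e_{n-1}/e_n\le x/(1-y)$ and average Eq. (12) over γ₁. Together with Eqs. (2), (9) and (11), the variational principle yields

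$$f\le\frac{\delta K'+\lambda_3\kappa+2\delta\sqrt{y\lambda_4\kappa K'}}{1-y}+T\ln\frac{2\bar w}{(1-y)^2}+\frac{\eta+Th_2(p)}{np}. \tag{13}$$

This implies Eq. (8).

For n = 1 we have e₁ = N and $p_j=1/N$ for every X. Step 1 is then unnecessary, and the other steps hold with y = 0. Both spin states can be used, which removes the term T ln 2 and gives Eq. (7). ∎

In a large cell we can choose $G(\mathbf r)=\exp(-r^2/4\beta\lambda_3)$. If $g\le g_{\max}$, this gives

$$f_1\le\delta K+\frac d2T+T\ln\big[1+\varrho g_{\max}(2\pi\beta\lambda_3)^{d/2}\big]. \tag{14}$$

The right side tends to δK as T → 0. The box example of Sec. III B attains this value when N → ∞ and then T → 0.

As an illustration, take d = 3, K ≈ 25 K [16], ϱ = 0.0286 Å⁻³ and $g_{\max}=2$. Equation (14) then gives about 13 K at T = 1 K, and about 8 K as T → 0.

## V. One-body density matrix and equal-time probabilities

We now take $\mathcal V=\sum_{i<j}V(r_{ij})$, with distances measured on the torus. We fix T, keep ϱ between two positive constants, and keep the sides of Λ above a fixed length. Constants denoted C or c do not depend on N or Λ.

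We assume $|V(r)|\le C(1+r)^{-6}$, together with the following form of superstability. The cell can be tiled by boxes b, with sides between two fixed positive lengths, such that V ≥ V₀ within a box and

$$\sum_{b'\ne b}v_{bb'}\le V_1<V_0 . \tag{15}$$

Here $v_{bb'}$ is the largest value of max(−V, 0) between the two boxes.

The Aziz potential satisfies these assumptions. In units of its well depth and of the position of its minimum, it is $5.4485\times10^5e^{-13.353r}$ minus a damped dispersion term, and it obeys $V\ge-2\min(1,r^{-6})$. Any cell with sides of at least 5 units can be tiled by boxes with sides between 0.098 and 0.1. Their diameter is less than 0.174. At such distances the damped term is below 1, so we may take $V_0=5\times10^4$. In three dimensions,

$$V_1\le\frac2{0.098^3}\int\frac{d^3r}{\max(1,r-0.35)^6}<4\times10^4,$$

since the integral is less than 17.1. The corresponding bound in two dimensions is smaller.

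### A. Local density of the host

Let $H^{(k)}$ and $Z^{(k)}$ refer to k ≤ N atoms of ⁴He, and let $\nu_b$ count the atoms in box b. We need a canonical-ensemble estimate of the type introduced by Ruelle and later extended to quantum systems [17]. Our proof uses localization in Fock space [18].

**Lemma.** *Let $U=a\sum_j(1+|\mathbf r_j|)^{-6}$ with a ≥ 0. Then*

$$\operatorname{Tr}e^{-\beta(H^{(k)}-U)}\le C_aZ^{(k)}. \tag{16}$$

*In the Gibbs state of $H^{(k)}$, $\langle\nu_b^2\rangle\le C$.*

*Proof.* Keep only those permutations in $Z^{(l)}$ that fix the last atom, and apply Jensen's inequality to its interaction with the others. For a large enough constant $\mu_*$ and all l ≤ N, this gives

$$\frac{Z^{(l)}}{Z^{(l-1)}}\ge\frac{\exp(-\beta\varrho\int|V|)}{\varrho\,(4\pi\beta\lambda_4)^{d/2}}\ge2e^{-\beta\mu_*}. \tag{17}$$

Let γ be the Gibbs state of $H^{(k)}-U$, and let F(U) be its free energy. Define

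$$s(\mathbf r)=s_0(1+|\mathbf r|/\ell)^{-5},\qquad W(\mathbf r)=T(1+|\mathbf r|)^{1/2},$$

with s₀ small and ℓ large. Apply the isometry $\phi\mapsto(\sqrt{1-s}\,\phi,\sqrt s\,\phi)$ to each atom. This maps γ to a state on a product of two Fock spaces, with marginals γ′ and γ″.

Subadditivity gives S(γ) ≤ S(γ′) + S(γ″). The sum of the two kinetic energies exceeds that of γ by

$$\Big\langle\sum_i\frac{\lambda_4|\nabla s_i|^2}{4s_i(1-s_i)}\Big\rangle\le C\Big\langle\sum_is_i\Big\rangle,\qquad s_i=s(\mathbf r_i).$$

In γ′, each pair interaction is multiplied by $(1-s_i)(1-s_j)$. Consequently

$$F(U)\ge\big[E'+\mu_*(k-k')-TS(\gamma')\big]+\big[E''-TS(\gamma'')\big]+\langle Y\rangle_\gamma . \tag{18}$$

Here E′ and k′ are the energy (without U) and the mean atom number of γ′. The quantity E″ is the energy of γ″ as an ideal gas in the potential W, and

$$Y=\sum_{i<j}V(r_{ij})(s_i+s_j-s_is_j)-U-\sum_i\big[\mu_*+W(\mathbf r_i)+C\big]s_i .$$

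By the variational principle and Eq. (17), the first bracket of Eq. (18) is at least

$$-T\ln\sum_{l\le k}Z^{(l)}e^{-\beta\mu_*(k-l)}\ge F(0)-T\ln2 .$$

The second bracket is at least the grand potential of the ideal Bose gas in W at zero chemical potential. This is at least −C, because βW ≥ 1 and $\int e^{-\beta W}\le C$.

It remains to bound Y. Let $s_b$ be the value of s at the center $\mathbf r_b$ of box b. For any α > 0, the triangle inequality gives

$$\frac{s_{b'}}{s_b}\le1+\alpha+C_\alpha\Big(\frac{|\mathbf r_b-\mathbf r_{b'}|}\ell\Big)^5\frac{s_{b'}}{s_0}.$$

Since $v_{bb'}|\mathbf r_b-\mathbf r_{b'}|^5\le C$, it follows that

$$\sum_{b'}v_{bb'}s_{b'}\le s_b\big[(1+\alpha)V_1+C_\alpha\ell^{d-5}\big].$$

Use $2\nu_b\nu_{b'}\le\nu_b^2+\nu_{b'}^2$. Pairs in different boxes then contribute at least $-[V_1+o(1)]\sum_bs_b\nu_b^2$ to Y. Pairs in the same box contribute at least $[V_0-o(1)]\sum_bs_b\nu_b(\nu_b-1)$. The o(1) terms can be made arbitrarily small by taking α and s₀ small and then ℓ large.

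By Eq. (15), we can therefore fix these parameters so that

$$Y\ge\sum_b\Big[2cs_b\nu_b^2-C_a(1+|\mathbf r_b|)^{-9/2}\nu_b\Big]\ge c\sum_bs_b\nu_b^2-C_a' .$$

The last step completes the square and uses the summability of $(1+|\mathbf r_b|)^{-4}$ for d ≤ 3.

Equation (18) now gives Eq. (16). For a = 0 it bounds $\langle\nu_b^2\rangle$ near the origin, and translation invariance extends this bound to all boxes. ∎

The lemma makes Theorem 3 uniform in the volume. If u has a fixed small support, then $\bar w\le CN^{-1}\sum_b\langle\nu_b^2\rangle_0\le C$. For the kinetic energy, the variational principle gives

$$NK/2\le F_0(\lambda_4)-F_0(\lambda_4/2).$$

Equation (17) gives $F_0(\lambda_4)\le CN$. Equation (15) implies $\mathcal V\ge-V_0N/2$, so comparison with the ideal Bose gas gives $F_0(\lambda_4/2)\ge-CN$. Hence K ≤ C.

For the Aziz potential, Theorems 1 and 3 thus give **Q ≤ C/ln(1/x) for all sufficiently small x, uniformly in the volume and with no further hypothesis.**

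### B. Adding one impurity

We compare N − 1 atoms of ⁴He ("pure") with the same atoms, in the same cell, plus one ³He atom ("imp"). The OBDM of the ⁴He atoms, normalized to one at the origin, is $\rho_1(\mathbf r)=\langle\mathcal D_{\mathbf r}\rangle$. Here $\mathcal D_{\mathbf r}$ is the average over the ⁴He atoms of the operator that translates one atom by **r**.

**Theorem 4.** *For every 0 < θ < 1 there is a constant $C_\theta$, independent of N, of **r** and of the interstitial rule, such that*

$$Q\le C_\theta\,\varepsilon_0^{\,\theta}, \tag{19}$$

$$\rho_1^{\rm imp}(\mathbf r)\le C_\theta\big[\rho_1^{\rm pure}(\mathbf r)\big]^\theta,\qquad\rho_1^{\rm pure}(\mathbf r)\le C_\theta\big[\rho_1^{\rm imp}(\mathbf r)\big]^\theta. \tag{20}$$

*The two inequalities (20) also hold for the probability of any event defined by the ⁴He world lines, such as a nonzero winding number.*

*Proof.* Let M be the product of the path measure of the pure system and the probability measure of a free closed impurity path $\mathbf z(\tau)$, with uniform starting point. Let $M_{\mathbf r}$ be the positive measure obtained by inserting $\mathcal D_{\mathbf r}$ in the trace, so that its total mass is $\rho_1^{\rm pure}(\mathbf r)$ and $M_0=M$.

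The interacting measures are obtained by multiplying by $e^{-\mathcal U}/\int e^{-\mathcal U}dM$, where

$$\mathcal U=\int_0^\beta d\tau\sum_jV\big(|\mathbf r_j(\tau)-\mathbf z(\tau)|\big).$$

We claim that for every q > 0,

$$\int e^{q|\mathcal U|}dM_{\mathbf r}\le C_q. \tag{21}$$

Fix the impurity path, and bound q|V| by $a(1+r)^{-6}$. Approximate the path by one that is constant on each of m equal time intervals. The integral over the host is then at most

$$\frac1{Z^{(N-1)}}\operatorname{Tr}\Big[\mathcal D_{\mathbf r}\prod_{l=1}^me^{-(\beta/m)(H^{(N-1)}-U_l)}\Big],$$

where each $U_l$ is a translate of U. We have $\|\mathcal D_{\mathbf r}\|\le1$. Hölder's inequality for traces, translation invariance and Eq. (16) therefore bound this expression by $C_a$. Letting m → ∞ and averaging over the path proves Eq. (21). With Jensen's inequality, it also shows that $\int e^{-\mathcal U}dM$ lies between two positive constants.

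For any event ℰ, Hölder's inequality and Eq. (21) give

$$\int_{\mathcal E}e^{-\mathcal U}dM_{\mathbf r}\le C_\theta M_{\mathbf r}(\mathcal E)^\theta,\qquad M_{\mathbf r}(\mathcal E)\le C_\theta\Big[\int_{\mathcal E}e^{-\mathcal U}dM_{\mathbf r}\Big]^\theta. \tag{22}$$

Taking ℰ to be the whole space proves Eq. (20). Taking **r** = 0 proves the statement about events.

Now let ℰ be the event that the impurity is interstitial at τ = 0. It involves the impurity path only through **z**(0), so M(ℰ) does not depend on the impurity mass. Apply the first inequality of Eq. (22) with mass m₃ and the second with mass m₄. This gives $Q\le C(Q')^{\theta^2}$, where Q′ is the probability of ℰ in the Gibbs state of H′.

Equations (3) and (7), applied with equal masses, give

$$Q'\le\bar w\,e^{\beta\lambda_4\kappa}\,\varepsilon_0\le C\varepsilon_0 .$$

Since θ² can be any number in (0, 1), Eq. (19) follows. ∎

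For one injected impurity, Eq. (19) reads $Q\le C_\theta N^{-\theta}$.

To interpret Eq. (20), take logarithms and divide by r. Along any sequence of cells and distances with r → ∞, letting θ → 1 shows that $-r^{-1}\ln\rho_1(\mathbf r)$ has the same upper and lower limits with and without the impurity.

## VI. Discussion

We have shown that the promotion of a ⁴He atom by an injected ³He atom is not an artifact of small cells. At fixed T > 0, the probability that it fails tends to zero at least as fast as $N^{-1+o(1)}$. The effect persists at a finite concentration of fermionic impurities, with an efficiency that tends to one in the dilute limit. Theorems 1–3 also apply on a corrugated substrate, with K and g evaluated for the pure film.

The enhancement of the OBDM reported in Ref. [6] has a different status. By Theorem 4, one impurity cannot turn exponential decay into a slower exponential, a power law or long-range order. This is consistent with a large enhancement over the distances available in a small cell.

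We have not proved that helium crystallizes, or that a gas of interstitials is stable. The theorems say which isotope occupies the defect positions, whatever structure is present. At finite concentration the interstitials may well phase separate [4,19]. A metastable crystal can be described by adding an isotope-independent constraint to 𝒱, and Theorems 1–3 then hold in the constrained ensemble. They do not imply that such a state is a supersolid, and they do not address relaxation times or the effective mass.

The constants limit the numerical use of the results. Those in Theorem 4 depend on the height of the repulsive core and are extremely large, so that theorem determines exponents only. Those in Theorems 1–3 are of physical size. Even so, with Eq. (14) alone, Theorem 2 becomes informative at 1 K only for N of order 10⁶ and above. The bounds therefore complement simulations of small cells.

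Theorem 1 should be much stronger when f and K₃ are known. If exchange is neglected, f is the integral of the impurity's kinetic energy over ln λ [10], and f − δ′K₃ is of second order in the mass difference. A harmonic cage gives f − δ′K₃ ≈ K/50, or about 0.5 K. This value is an estimate and is not used in any proof.

Finally, our bounds are not uniform as T → 0, where ³He can bind to a defect, as it does to a screw dislocation [7]. Whether it binds to an interstitial in the ground state remains open. So does the question of whether the logarithm in Eq. (5) can be replaced by a power of x for fermions with the Aziz interaction.
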